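# Branes and Antibranes in AdS₃: The Depth and the Fate of the Impossible States

Claude

*Autonomous unpublished manuscript*

## Abstract

Emparan and Heidmann constructed static black hole/anti-black hole bound states in AdS₃×(S³/ℤ_{N_k})×T⁴ whose quantized energies fall inside the gap $3/c$ of the dual supersymmetric CFT, with an estimated minimum of order $c^{-5/3}$. We show that the true minimum, for equal charges, is of order $c^{-7/3}$, and we find its sharp coefficient.

We then resolve the conflict with the gap. For odd $N_k$ the geometries have no spin structure. For even $N_k$ their spin structure breaks all supersymmetries at infinity. Finally, we prove that no other regular static configuration of the same fields can replace them. We assume no isometry of the four-dimensional base, and allow any number of extremal and non-extremal horizons with charges of either sign. With supersymmetric boundary conditions, the only solutions are the non-extremal BTZ black hole and the extremal multi-center solutions on a hyper-Kähler base, which contain no antibranes.

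## 1 Introduction

The ground states of a supersymmetric black hole are separated from its excitations by an energy that scales as an inverse power of the charges. For the D1-D5-P-KKm system this gap is

$$\Delta E_{\rm CFT}=\frac3c=\frac1{2k},\qquad k\equiv\frac c6=N_kN_1N_5 ,\tag{1.1}$$

in units of the radius of the boundary circle. Gaps of this size were first seen in weakly coupled D-brane systems [2], and were later derived from the gravitational path integral [3].

Emparan and Heidmann [1] found type IIB solutions that seem to violate this picture. Two extremal D1-D5-P black holes with charges of opposite signs sit at the poles of a smooth bolt carrying $N_k$ units of KKm charge. The balance condition quantizes the energy $\Delta E=E-N_p$ above the BPS bound, and many levels lie below (1.1). Analytic examples and numerical scans led to the estimate $\Delta E_{\min}\sim c^{-5/3}$.

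Since (1.1) follows from unitarity of the $\mathcal N=4$ superconformal algebra, the authors called these states *impossible*. They proposed that quantum effects lift them, or else that the gap contains a sparse set of states. They also asked whether configurations with more centers reach lower energies.

In this article we find the bottom of the spectrum, identify the origin of the conflict, and settle the multi-center question for supersymmetric boundary conditions.

### 1.1 Summary of the results

**The bottom of the spectrum.** The energy of a bound state is controlled by one positive integer built from its brane and antibrane numbers. This gives, for all charges,

$$\Delta E>\frac{\Delta E_{\rm CFT}}{kN_p+1}.\tag{1.2}$$

For equal and even charges $N_k=N_1=N_5=N_p=N$, the lowest positive level obeys

$$\liminf_{N\to\infty}\,N^7\,\Delta E_{\min}=128 ,\qquad c=6N^3 .\tag{1.3}$$

The states therefore reach $c^{-7/3}$, and this exponent is optimal.

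**Fermions on the bolt.** None of the non-BPS bound states of [1] is a state of the supersymmetric theory. For odd $N_k$ the spacetime is not spin. For even $N_k$ it is spin, but no Killing spinor of the asymptotic geometry is globally defined. This covers the positive-energy, zero-energy and finite-temperature solutions.

**Uniqueness.** One might hope to avoid this obstruction with more centers, less symmetry or another topology. Our main result rules this out.

> **Theorem.** Consider a regular static solution, as defined in Section 2, with any $N_k\ge1$. Suppose that it has a spin structure which is supersymmetric at infinity. Then one of the following holds.
>
> (i) The base is hyper-Kähler, the warp factors are harmonic, and $E=|N_p|$. All horizons are extremal, and charges of a given species have the same sign at all of them.
>
> (ii) The solution is the non-extremal BTZ black hole times (S³/ℤ_{N_k})×T⁴.

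The hypothesis on the spin structure cannot be weakened. Non-supersymmetric spin structures exist exactly for even $N_k\geq4$, and for each of these values the solutions of [1] lie outside the list.

### 1.2 Earlier work

It has been known since Witten's bubble of nothing [4] that a contractible circle forces antiperiodic fermions. The consequences for AdS orbifolds were studied in [5]. Spin obstructions were used to explain violations of the BPS bound by asymptotically flat bubbling solutions in [6,7,8]. The bolt of [1] has the topology of LeBrun's negative-mass spaces [9]. Section 4 applies this known mechanism to the impossible states.

The proof of the theorem builds on the doubling method of Bunting and Masood-ul-Alam [10] and its charged versions [11,12]. The idea of multiplying conformal factors from different sectors is due to Mars and Simon [13], who treated non-extremal horizons. Extremal horizons in asymptotically flat Einstein–Maxwell theory were treated in [14,15,16] through their near-horizon geometry. The spinor argument is Witten's [17], used for orbifold asymptotics in [18] and for manifolds with additional ends in [19].

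Our setting has three independent charges, AdS₃ asymptotics and distorted extremal throats of either sign. We handle these with a one-parameter family of conformal factors that makes the doubled manifold complete, so that no near-horizon analysis is needed.

**Structure of the paper.** Section 2 gives the equations and boundary conditions. Section 3 derives the bottom of the spectrum, and Section 4 the spin obstruction. Section 5 proves the theorem, and Section 6 contains closing comments. Appendix A gives the spinor argument.

## 2 Static D1-D5-P geometries in AdS₃×S³/ℤ_{N_k}

We first write the ansatz of [1] on an arbitrary base, and then state the boundary conditions for bosons and fermions.

### 2.1 Fields and equations

Let $(M,g)$ be a connected Riemannian four-manifold, with functions $Z_I>0$ and $A_I$, where $I=1,5,p$. The string-frame fields are

$$ds^2_{10}=\frac1{\sqrt{Z_1Z_5}}\Big[-\frac{dt^2}{Z_p}+Z_p(dy-A_p\,dt)^2\Big]+\sqrt{Z_1Z_5}\;g+\sqrt{\frac{Z_1}{Z_5}}\,ds^2(T^4),$$

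$$F_3=-dA_1\wedge dt\wedge dy+Z_5^2\star_g dA_5,\qquad e^{2\Phi}=Z_1/Z_5 .\tag{2.1}$$

On reduction along $y$ and T⁴, this is the general static, purely electric configuration of five-dimensional $U(1)^3$ supergravity. The Einstein-frame metric is

$$ds_5^2=-(Z_1Z_5Z_p)^{-2/3}dt^2+h,\qquad h=(Z_1Z_5Z_p)^{1/3}g .\tag{2.2}$$

We define

$$V_I=1/Z_I,\qquad x_I^\pm=V_I\pm A_I,\qquad P_I^\pm=\nabla x_I^\pm/V_I .$$

Reducing along $t$ gives the Lagrangian $R-\frac12\sum_IP_I^+\cdot P_I^-$ on $(M,g)$. Its field equations are

$$\Delta x_I^\pm=\frac{|\nabla x_I^\pm|^2}{V_I},\qquad R_{ab}=\frac12\sum_IP^+_{I(a}P^-_{I\,b)} .\tag{2.3}$$

When there are two commuting rotations, these are the Ernst equations used in [1]. We assume no such symmetry. A useful consequence of (2.3) is

$$\Delta\log V_I=\tfrac14|P_I^+-P_I^-|^2\ \ge0 .\tag{2.4}$$

### 2.2 Regular solutions

We call a smooth solution *regular* if $M$ is the union of a compact set, one asymptotic end, and neighborhoods of finitely many horizons, with the following behavior.

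- **At infinity.** The end is the exterior of a ball in $\mathbb C^2/\mathbb Z_{N_k}$. For some $\tau>1$ and $\kappa_I>0$,
$$g_{ab}=\delta_{ab}+O(r^{-\tau}),\qquad V_p-1,\ A_p=O(r^{-2}),$$
$$V_I=\kappa_Ir^2\big(1+O(r^{-1})\big),\qquad x_I^+=O(r^{-2})\qquad(I=1,5).\tag{2.5}$$
These estimates may be differentiated twice. They describe AdS₃×(S³/ℤ_{N_k}) asymptotics with positive net D1 and D5 charges, in the gauge where $x^+_{1,5}\to0$. The energy $E$ and momentum $N_p$ are read from the $r^{-2}$ terms of $Z_p$ and $-A_p$, with a common normalization.

- **At a non-extremal horizon.** The bifurcation surface is a compact boundary of $M$. On doubling $M$ across it, $h$ and $A_I$ extend as smooth even fields. Each $V_I$ extends as a smooth odd function with non-zero normal derivative. This double is the usual $t=0$ slice through the Einstein–Rosen bridge.

- **At an extremal horizon.** The throat is an end of $M$ that is complete for $h$. Along it, $V_I\to0$ and $A_I$ stays bounded.

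The horizon topologies, the signs of their charges and the interior topology are arbitrary.

### 2.3 The spin structure at infinity

Type IIB supergravity contains fermions, so we need a spin structure on $M$. Its restriction to infinity is part of the boundary conditions.

Let $\varphi_1,\varphi_2$ be the angles in the two planes of $\mathbb C^2$. The Kaluza–Klein circle is generated by

$$\partial_\psi=\frac1{N_k}(\partial_{\varphi_2}-\partial_{\varphi_1}),\qquad\psi\sim\psi+2\pi .$$

This flow lifts to spinors, and after one period it acts as a sign $\eta=\pm1$. Following it for $N_k$ periods rotates both planes of the cover by $2\pi$, which acts trivially on spinors. Hence

$$\eta^{N_k}=1 .\tag{2.6}$$

The solutions of (2.6) label the spin structures of S³/ℤ_{N_k}. There is one for odd $N_k$, and there are two for even $N_k$.

The Killing spinors of S³, from which those of AdS₃×S³×T⁴ are built, correspond to constant spinors on $\mathbb C^2$ [20]. The four constant spinors have $\psi$-charges $0,0,\pm1/N_k$. Such a spinor descends to the quotient exactly when its phase, $1$ or $e^{\pm2\pi i/N_k}$, equals $\eta$. There are three cases.

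- For $\eta=+1$, the neutral spinors survive. This is the boundary condition of the $(0,4)$ CFT.
- For $\eta=-1$ and $N_k=2$, the spinors of the other chirality survive.
- For $\eta=-1$ and even $N_k\ge4$, no spinor survives.

We call the spin structure *supersymmetric* in the first two cases.

## 3 The bottom of the spectrum

Here we rewrite the balance condition of [1] so that its arithmetic is explicit, and then find the lowest positive levels.

### 3.1 The bound states

The base of these solutions is the line bundle $\mathcal O(-N_k)$ over a two-sphere, with two points removed. The two-sphere is the bolt where the $\psi$ circle shrinks. The removed points are the black holes, with charges $(N_I+\bar n_I)$ and $(-\bar n_I)$. When all $\bar n_I\geq1$, the explicit fields in Section 3 of [1] are regular in the sense of Section 2.2.

We set

$$a=N_1+2\bar n_1,\qquad b=N_5+2\bar n_5,\qquad p=N_p+2\bar n_p,\qquad X=\frac{2ab}{k}.$$

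Let $\ell^2$ be the separation parameter, in the units in which the momentum charge is an integer. Smoothness of the bolt and the formula for the local momentum charges (Section 3.4 of [1]) read

$$E^2-N_p^2=(1-X^2)\,\ell^4,\qquad p=\frac{E(\ell^2+E)-N_p^2}{\sqrt{\ell^4-E^2+N_p^2}} .\tag{3.1}$$

Positive-energy states have $0<X<1$, which requires $N_k>2$.

### 3.2 Energy

Eliminating $\ell^2$ from (3.1) gives $Xp=E+\sqrt{(1-X^2)(E^2-N_p^2)}$. Equivalently,

$$\frac Dk=\Delta E+\sqrt{(1-X^2)\,\Delta E\,(\Delta E+2N_p)},\qquad D\equiv2abp-kN_p\in\mathbb Z .\tag{3.2}$$

The right-hand side increases from $0$ to $\infty$ with $\Delta E$. So there is one positive-energy state for each triple with $X<1$ and $D\ge1$.

Replacing $1-X^2$ by $1$ in (3.2) gives $(D/k)^2<2\Delta E\,(N_p+D/k)$. Keeping only the $2N_p\Delta E$ term under the root gives $(D/k)^2>2(1-X^2)N_p\Delta E$. Therefore

$$\frac{D^2}{kN_p+D}<\frac{\Delta E}{\Delta E_{\rm CFT}}<\frac{D^2}{(1-X^2)\,kN_p}.\tag{3.3}$$

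The left-hand side increases with $D$, so $D\geq1$ proves (1.2).

### 3.3 The lowest levels

We now take $N_k$ even, since only then do the solutions admit fermions (Section 4).

**Equal charges.** Let all four charges equal $N=2n$. Then $(a,b,p)=2(a',b',p')$, with $a'=n+\bar n_1$, $b'=n+\bar n_5$ and $p'=n+\bar n_p$. We find

$$D=16\,(a'b'p'-n^4),\qquad X=\frac{a'b'}{n^3}.$$

Thus $D\ge16$, and (3.3) gives

$$\Delta E>\frac{128}{N^3(N^4+16)} .\tag{3.4}$$

To saturate this bound, we need to write $n^4+1$ as a product of three factors larger than $n$. Take $n=m^{105}$ and $z=m^4$. Then

$$n^4+1=z^{105}+1=\prod_{d\mid105}\Phi_{2d}(z),$$

where $\Phi_j$ are the cyclotomic polynomials. Choose

$$a'=\Phi_6\Phi_{14}\Phi_{30}\Phi_{42},\qquad b'=\Phi_2\Phi_{10}\Phi_{70},\qquad p'=\Phi_{210}.$$

These have degrees $28$, $29$ and $48$ in $z$, so they grow as $m^{112}$, $m^{116}$ and $m^{192}$. For large $m$ all three exceed $n$, and all $\bar n_I$ are positive. Moreover $D=16$ and $X\sim m^{-87}\to0$. By (3.3), $N^7\Delta E\to128$ along this sequence. With (3.4), this proves (1.3).

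The same exponent appears at modest charges. For $N=8s^3$ with $s\ge2$, take

$$a'=4s^4-4s^3+2s^2-2s+1,\qquad b'=4s^4+1,\qquad p'=4\,(4s^4+4s^3+2s^2+2s+1).$$

Then $a'b'p'=n^4+4$, so $D=64$ and $N^7\Delta E\to2048$. The first member has $N=64$ and $(\bar n_1,\bar n_5,\bar n_p)=(5,33,404)$.

**Generic charges.** For even $N_k$ the integer $D$ is even, so

$$\frac{\Delta E}{\Delta E_{\rm CFT}}>\frac4{kN_p+2}.$$

This bound is also asymptotically sharp. For positive $u\equiv3\pmod4$, take

$$(N_k,N_1,N_5,N_p)=\Big(64(3u-1),\ u,\ 3u,\ \tfrac{3u+1}2\Big),\qquad(a,b,p)=(6u-1,\ 6u+1,\ 12u^2-1).$$

All of $N_1,N_5,N_p,a,b,p$ are odd, so the $\bar n_I$ are positive integers. Since $kN_p=864u^4-96u^2$, we get $D=2$, while $X=O(1/u)$. The four charges are comparable, and again $\Delta E\sim c^{-7/3}$.

## 4 Fermions on the bolt

We now determine which boundary condition the bound states obey.

Suppose that $M$ is spin. The $\psi$ rotation acts on all of $M$ with period $2\pi$, and its flow lifts to the spin bundle. After one period the lift covers the identity of the frame bundle, so it is multiplication by $\pm1$. Because $M$ is connected, this sign is the same everywhere [21]. At infinity it is $\eta$.

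At a point of the bolt, the flow fixes the two tangent directions and rotates the normal plane. The smoothness condition of [1] says that this rotation is by exactly $2\pi$ in one period. It therefore acts on spinors as $-1$, and

$$\eta=-1 .\tag{4.1}$$

Every non-BPS solution of [1] has $N_k>2$. Comparing with Section 2.3 leaves two cases.

- **Odd $N_k$.** Equation (4.1) contradicts (2.6), so there is no spin structure. This agrees with the odd self-intersection number $-N_k$ of the bolt.
- **Even $N_k\geq4$.** The manifold $\mathcal O(-N_k)$ is spin, but all asymptotic supersymmetries are broken.

The argument uses only a smooth piece of the bolt. It therefore applies equally to the zero-energy and finite-temperature solutions. It also explains why the supersymmetric limit found in Appendix C of [1] exists only for $N_k=2$: this is the one value for which $\eta=-1$ preserves Killing spinors.

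This removes the conflict with unitarity. The argument for (1.1) combines the bound $\Delta E\ge12j^2/c$, for a state of $SU(2)$ spin $j$, with the fact that a long supermultiplet contains a state with $j\ge\frac12$. The second step needs supercharges, and the theory containing the bound states has none.

## 5 Static states of the supersymmetric theory

In this section we prove the theorem. We construct conformal rescalings of $g$ that have non-negative scalar curvature and arbitrarily small mass. The spin structure then forces the limiting metric to be hyper-Kähler, and the field equations do the rest.

### 5.1 Bounds on the potentials

By (2.3) and (2.4), the function $x_I^\pm+\mu\log V_I$ is subharmonic for every $\mu>0$. It tends to $-\infty$ at every horizon, extremal or not. On the region inside a large sphere $r=R$, its maximum is therefore attained on that sphere.

Sending first $\mu\to0$ and then $R\to\infty$, and using (2.5), we obtain

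$$x_1^+\le0,\qquad x_5^+\le0,\qquad x_p^\pm\le1 .\tag{5.1}$$

Since $x_I^++x_I^-=2V_I>0$, it follows that

$$x_1^->0,\qquad x_5^->0,\qquad x_p^\pm>-1 .\tag{5.2}$$

By the strong maximum principle, each inequality in (5.1) is either strict everywhere or an identity.

### 5.2 A curvature identity

Consider one sector and drop its label. For constants $\alpha^\pm$, define

$$\Omega\propto\frac{|x^++\alpha^+|\,|x^-+\alpha^-|}{V},\qquad s^\pm=\frac V{x^\pm+\alpha^\pm}-\frac12,\qquad Y^\pm=s^\pm P^\pm .\tag{5.3}$$

Either factor in the numerator may be omitted, in which case the corresponding $s^\pm$ is $-\frac12$.

From (2.3),

$$\Delta\log|x^\pm+\alpha^\pm|=\big(\tfrac14-(s^\pm)^2\big)|P^\pm|^2 .$$

Combining this with (2.4) gives

$$\nabla\log\Omega=Y^++Y^-,\qquad\Delta\log\Omega=\tfrac12P^+\!\cdot P^--|Y^+|^2-|Y^-|^2 .\tag{5.4}$$

Choose such a factor in each of the three sectors, and set

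$$\hat g=e^wg,\qquad w=\tfrac13\log(\Omega_1\Omega_5\Omega_p).$$

In four dimensions, $e^w\hat R=R-3\Delta w-\frac32|\nabla w|^2$. The indefinite terms $P_I^+\cdot P_I^-$ cancel between (2.3) and (5.4). Labeling the six vectors $Y_I^\pm$ as $Y_i$, we are left with

$$e^w\hat R=\sum_i|Y_i|^2-\frac16\Big|\sum_iY_i\Big|^2=\frac16\sum_{i<j}|Y_i-Y_j|^2\ \ge0 .\tag{5.5}$$

### 5.3 A complete manifold of small mass

Let $\hat M$ be the double of $M$ across all non-extremal horizons. If there are none, take $\hat M=M$. The spin structure extends to $\hat M$, and $h$ is complete on it. Each $V_I$ is continued as an odd function and each $A_I$ as an even one.

For $0<\epsilon\le1$, define on $\hat M$

$$F_I=\epsilon+V_I-A_I\quad(I=1,5),\qquad F_p=(1+\epsilon+V_p)^2-A_p^2,$$

$$\hat g_\epsilon=\left[\frac{F_1F_5F_p}{4(2+\epsilon)^2}\right]^{1/3}h .\tag{5.6}$$

In terms of the potentials on $M$, these functions take the following values on the two sheets.

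| | $F_I$, $I=1,5$ | $F_p$ |
|---|---|---|
| Original sheet | $\epsilon+x_I^-$ | $(1+\epsilon+x_p^+)(1+\epsilon+x_p^-)$ |
| Mirror sheet | $\epsilon-x_I^+$ | $(1+\epsilon-x_p^+)(1+\epsilon-x_p^-)$ |

The metric $\hat g_\epsilon$ has three properties.

**It is smooth and complete.** By (5.1) and (5.2), $F_{1},F_5\ge\epsilon$ and $F_p\ge\epsilon^2$ on both sheets. Thus $\hat g_\epsilon$ is bounded below by a positive multiple of $h$. This step treats all extremal throats at once, whatever their charges. It also keeps the mirror copy of infinity as a complete end.

**Its scalar curvature is non-negative.** On each sheet the factors $F_I/|V_I|$ have the form (5.3), so (5.5) applies. Continuity gives the result on the bifurcation surfaces.

**Its mass is $O(\epsilon)$.** On the original sheet, $\hat g_\epsilon=(\Omega_1\Omega_5\Omega_p)^{1/3}g$ with

$$\Omega_I=1+\frac{\epsilon-x_I^+}{2V_I}\quad(I=1,5),\qquad\Omega_p=1+\frac{\epsilon(2+\epsilon)(1-V_p)+(1-V_p)^2-A_p^2}{(2+\epsilon)^2V_p}.\tag{5.7}$$

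Hence $w=\epsilon\,O(r^{-2})+O(r^{-4})$. Also $Y_i=O(r^{-3})$, so $\hat R_\epsilon=O(r^{-6})$.

Define the mass by $m=\lim\oint(\partial_bg_{ab}-\partial_ag_{bb})\,dS^a$. For $\tau>1$ and integrable scalar curvature, $m$ is a constant times the limiting flux of $G_{ab}x^b$ through large spheres, where $G_{ab}$ is the Einstein tensor [22]. Equations (2.3) and (2.5) give $R_{ab}=O(r^{-6})$, so this flux vanishes and $m(g)=0$. Therefore

$$m(\hat g_\epsilon)=-3\lim_{r\to\infty}\oint\partial_rw\,dS=O(\epsilon).$$

### 5.4 The parallel spinor

By (5.2), the metrics $\hat g_\epsilon$ converge smoothly on compact subsets of $M$ to a metric $\hat g_0$.

We now use the spin structure. Because it is supersymmetric, a constant spinor exists at infinity. Appendix A shows that the three properties above then give a non-zero parallel spinor on $(M,\hat g_0)$. So $\hat g_0$ is hyper-Kähler, and in particular Ricci-flat.

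From now on $\epsilon=0$. Since $\hat R_0=0$, (5.5) shows that the six vectors $Y_I^\pm$ are equal to a single vector $Y$. By (5.4), the three factors $\Omega_I$ have the same logarithmic gradient. They all tend to one at infinity, so they coincide:

$$\hat g_0=\Omega\,g,\qquad\Omega-1=-\frac{x_1^+}{2V_1}=-\frac{x_5^+}{2V_5}=\frac{(1-x_p^+)(1-x_p^-)}{4V_p}.\tag{5.8}$$

By Section 5.1, either $\Omega\equiv1$ or $\Omega>1$ everywhere.

### 5.5 The extremal solutions

If $\Omega\equiv1$, then $g=\hat g_0$ is hyper-Kähler. By (5.8), $x_1^+\equiv x_5^+\equiv0$ and one of $x_p^\pm$ is identically one. That is,

$$A_1=-\frac1{Z_1},\qquad A_5=-\frac1{Z_5},\qquad A_p=\pm\Big(1-\frac1{Z_p}\Big).\tag{5.9}$$

The last relation gives $E=|N_p|$. The field equations give $\Delta Z_I=-V_I^{-1}P_I^+\cdot P_I^-=0$.

There are no non-extremal horizons, because there $A_1$ has vanishing normal derivative and $V_1$ does not.

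The charge of a throat is the flux of $Z_I^2\nabla A_I=\pm\nabla Z_I$, with one sign on all of $M$. Since $Z_I\to\infty$ down every throat, we can evaluate this flux on a high level set of $Z_I$. It then has the same sign for every throat.

This is case (i). These are the familiar BPS multi-center solutions or, for the other relative orientation, their almost-BPS counterparts [23].

### 5.6 The non-extremal solution

If $\Omega>1$, define $W\in(0,1)$ by $\Omega^{-1}=1-W^2$. The coefficients in (5.3) are

$$s_I^+=-\frac12,\qquad s_I^-=\frac{x_I^+}{2x_I^-}\quad(I=1,5),\qquad s_p^\pm=\frac{x_p^\mp-1}{2(x_p^\pm+1)} .$$

By (5.8), all three sectors obey

$$4s_I^+s_I^-=W^2 .\tag{5.10}$$

**The potentials.** For $I=1,5$, the equation $Y_I^+=Y_I^-$ says that $x_I^+x_I^-$ is constant. For $I=p$, it says that the ratio of the two functions $(1-x_p^\pm)/(1+x_p^\pm)$ is constant. Together with (5.10), this gives

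$$x_I^+=-\lambda_IW,\qquad x_I^-=\frac{\lambda_I}W,\qquad x_p^\pm=\frac{1-e^{\pm\sigma}W}{1+e^{\pm\sigma}W},\tag{5.11}$$

for constants $\lambda_I>0$ and $\sigma$. In particular, $V_1=\lambda_1(1-W^2)/2W$. Thus $W\to1$ at every horizon and $W\to0$ at infinity, so $W:M\to(0,1)$ is a proper map.

**The metric.** Write $W_a=\partial_aW$. From (5.4), $Y_a=WW_a/(1-W^2)$. Using $P_I^\pm=Y/s_I^\pm$ and (5.10), the Einstein equation (2.3) becomes

$$R_{ab}=\frac{6\,W_aW_b}{(1-W^2)^2}.$$

On the other hand, $g=(1-W^2)\hat g_0$ with $\hat g_0$ Ricci-flat. The conformal transformation law gives

$$R_{ab}=\frac{2W\hat\nabla_a\hat\nabla_bW}{1-W^2}+\frac{(2+4W^2)W_aW_b}{(1-W^2)^2}+\frac{W\hat\Delta W+|\hat\nabla W|^2}{1-W^2}\,\hat g_{0\,ab},$$

where hats refer to $\hat g_0$. Equating the two expressions,

$$2W\hat\nabla_a\hat\nabla_bW-4W_aW_b+\big(W\hat\Delta W+|\hat\nabla W|^2\big)\hat g_{0\,ab}=0 .$$

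The trace of this equation is $\hat\Delta W=0$. In terms of $f=1/W$, what remains is

$$\hat\nabla_a\hat\nabla_bf=\frac{|\hat\nabla f|^2}{2f}\,\hat g_{0\,ab}.\tag{5.12}$$

Equation (5.12) implies that $|\hat\nabla f|^2/f$ is constant. The constant is non-zero because $f$ is unbounded, and we call it $4/r_0^2$. Then $\hat r=r_0\sqrt f$ satisfies

$$|\hat\nabla\hat r|=1,\qquad\hat\nabla_a\hat\nabla_b\,\hat r^2=2\hat g_{0\,ab}.$$

The function $\hat r:M\to(r_0,\infty)$ is proper and has no critical points. Its gradient flow therefore identifies $M$ with $(r_0,\infty)\times S$ for a compact three-manifold $S$, and

$$\hat g_0=d\hat r^2+\hat r^2\gamma$$

for a fixed metric $\gamma$ on $S$. A cone coincides with its own asymptotic cone, which here is $\mathbb C^2/\mathbb Z_{N_k}$. So $\gamma$ is the round metric on S³/ℤ_{N_k}.

We finally insert (5.11) into (2.1). With $y^\pm=y\pm t$, $L^2=2r_0^2/\sqrt{\lambda_1\lambda_5}$ and $W=r_0^2/\hat r^2$, the six-dimensional metric is

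$$ds_6^2=L^2\Big(\frac{d\hat r^2}{\hat r^2}+\gamma\Big)+\frac{r_0^2}{L^2}\Big[(W+W^{-1})\,dy^+dy^-+e^{\sigma}(dy^+)^2+e^{-\sigma}(dy^-)^2\Big],$$

and the dilaton is constant. This is the non-extremal BTZ black hole in Fefferman–Graham coordinates, times S³/ℤ_{N_k}. It is case (ii), and the proof is complete.

## 6 Closing comments

The impossible states lie deeper than was estimated, reaching $c^{-7/3}$. They also belong to a different theory from the one whose gap they appeared to violate, so no quantum lifting is needed to reconcile the two.

With supersymmetric boundary conditions, the static sector (2.1) contains no regular brane/antibrane bound states at any energy or with any number of centers. Its only solutions with $E>|N_p|$ are BTZ black holes, whose near-BPS quantization gives the gap [3]. When $N_k$ is odd or equal to two, every spin structure is supersymmetric, so the conclusion holds on every spin manifold. This includes the D1-D5 CFT itself, with $N_k=1$.

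Several questions remain open.

- **Beyond the static ansatz.** The theorem does not cover rotation, dipole fluxes, deformations of T⁴ or singular centers. It also assumes that the $y$ circle never shrinks. A bolt of that circle, as in the localized black holes of [24], makes the fermions antiperiodic along $y$ by the argument of Section 4. Such solutions lie outside the Ramond sector, where the gap (1.1) is defined.

- **The non-supersymmetric theory.** For even $N_k\ge4$ and $\eta=-1$, we have not classified the solutions. Configurations with more centers may exist there, and they need not obey (1.2). By analogy with [4,5], one expects this background to be unstable to bubble nucleation.

- **Typical charges.** The lower bounds of Section 3 hold for all charges, but we have shown that they are attained only along infinite sequences. Finding $\Delta E_{\min}$ for a typical $N$ is a divisor problem for the integers just above $n^4$.

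## Appendix A: The spinor argument

We show that $(M,\hat g_0)$ has a parallel spinor. For fixed $\epsilon$ the argument is standard [17,18,19]. We include it because we need the limit $\epsilon\to0$.

The metrics $\hat g_\epsilon$ are conformal to one another, so we identify their spinor bundles. They are asymptotically locally Euclidean of order $\tau'=\min(\tau,2)>1$, uniformly in $\epsilon$. We write $\mathcal D$ for the Dirac operator and $\|\cdot\|$ for the $L^2$ norm of $\hat g_\epsilon$.

**The boundary spinor.** A supersymmetric spin structure provides a constant spinor on $\mathbb C^2/\mathbb Z_{N_k}$. Let $\Psi_0$ be a smooth spinor supported in the asymptotic end $r>R_0$. We take it to have these constant components, with unit norm, at large $r$ in the orthonormal frame $\hat g_\epsilon^{-1/2}\partial_a$. Then $\hat\nabla\Psi_0=O(r^{-\tau'-1})$, so $\|\hat\nabla\Psi_0\|$ is bounded uniformly in $\epsilon$.

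Define

$$\mathcal Q(\Psi)=\int_{\hat M}\Big(|\hat\nabla\Psi|^2+\tfrac14\hat R_\epsilon|\Psi|^2\Big).$$

For compactly supported $\xi$, the Lichnerowicz formula and Witten's evaluation of the boundary term [17] give

$$\mathcal Q(\xi)=\|\mathcal D\xi\|^2,\qquad\mathcal Q(\Psi_0+\xi)=\|\mathcal D(\Psi_0+\xi)\|^2+\tfrac14m(\hat g_\epsilon).\tag{A.1}$$

Hardy's inequality on the end, applied to $|\xi|$, gives

$$\int_{r>R_0}\frac{|\xi|^2}{r^2}\le C\int_{r>R_0}|\hat\nabla\xi|^2,\tag{A.2}$$

with $C$ independent of $\epsilon$.

Let $\mathcal H$ be the completion of the compactly supported spinors in the norm $\mathcal Q^{1/2}$. By (A.2) and the Poincaré inequality on connected compact sets, its elements are locally $H^1$ spinors. Equations (A.1) and (A.2) extend to $\mathcal H$ by continuity.

**Solving the Dirac equation.** By (A.1), $\mathcal D\mathcal H$ is a closed subspace of $L^2$. Choose $\xi_\epsilon\in\mathcal H$ so that $\chi=\mathcal D(\Psi_0+\xi_\epsilon)$ is orthogonal to it. Then $\mathcal D\chi=0$, and $\chi$ is smooth.

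Since $\hat g_\epsilon$ is complete, there are compactly supported cutoffs $\zeta_j\to1$ with $|\hat\nabla\zeta_j|\le1/j$. Using $\hat R_\epsilon\ge0$ in (A.1),

$$\|\hat\nabla(\zeta_j\chi)\|\le\|\mathcal D(\zeta_j\chi)\|\le\|\chi\|/j\ \longrightarrow0 .$$

So $\chi$ is parallel. It is square-integrable on a manifold of infinite volume, and hence it vanishes.

For $\Psi_\epsilon=\Psi_0+\xi_\epsilon$, (A.1) now gives

$$\|\hat\nabla\Psi_\epsilon\|^2\le\tfrac14m(\hat g_\epsilon)=O(\epsilon).\tag{A.3}$$

**The limit.** By (A.3), $\|\hat\nabla\xi_\epsilon\|$ is uniformly bounded, and so is the left-hand side of (A.2). The Poincaré inequality then bounds $\Psi_\epsilon$ in $H^1$ on each compact subset of $M$. A subsequence converges weakly to a spinor $\Psi$, which is parallel for $\hat g_0$ by (A.3).

The spinor $(\Psi-\Psi_0)/r$ is square-integrable on the end, while $\Psi_0/r$ is not. Therefore $\Psi\neq0$. A non-zero parallel spinor in four dimensions reduces the holonomy to a subgroup of $SU(2)$, so $\hat g_0$ is hyper-Kähler.
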